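\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry,amsmath,amssymb,mathrsfs,microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\re}{\operatorname{Re}}
\newenvironment{proof}{\noindent\textbf{Proof\ }}{\hspace*{\fill}$\Box$\medskip}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\title{Whittaker Newforms at the Adjoint Conductor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $\pi$ be an irreducible generic representation of $\GL_n$ over a
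$p$-adic field, of arbitrary ramification, and let $a$ be the conductor
exponent of $\pi\times\pi^\vee$. We show that its Schneider--Zink
$K$-type consists of test vectors. Paired with the same $K$-type in any
$\sigma$ of the same inertial type, and with the unramified Schwartz
function, it gives $q^{as/2}L(s,\pi\times\bar\sigma)$. For tempered
$\pi$ we prove the converse: no other Whittaker function, paired with
itself, gives a monomial multiple of $L(s,\pi\times\pi^\vee)$. The
result is a newform theory at the adjoint conductor, which characterizes
the $K$-types of the inertial Langlands correspondence by the support of
their Whittaker functions. Uniqueness follows from a sharp logarithmic
inequality and the determination of its cases of equality.
\end{abstract}

\section{Introduction and Notation}

The essential vector of Jacquet, Piatetski-Shapiro and Shalika
\cite{conducteur} has three properties. It is singled out by an extremal
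condition, it occurs at the level given by the conductor, and its zeta
integrals are $L$-factors. For $\GL_n\times\GL_n$ it is a test vector
when one representation is unramified \cite{kim}. When both are
ramified, Kim \cite{kim} treats most pairs in rank two.
Kurinczuk--Matringe \cite{km} treat supercuspidal pairs using the
Whittaker functions of Pa\v{s}k\=unas--Stevens \cite{ps}; see also
Groutides \cite{groutides}. Karameris \cite{karameris} treats
Iwahori-spherical pairs with the same segment lengths, under
irreducibility hypotheses. We give a theory with all three properties
for $L(s,\pi\times\pi^\vee)$, with no restriction on the ramification.

For a Whittaker function $W$, let $\ord W$ be the least valuation of
$\det g$ among the $g$ with integral last row and $W(g)\neq0$, and put
$W^\natural(g)=\overline{W(w_0\,{}^tg^{-1})}$. If $W\neq0$ belongs to
$\pi$ and $a$ is the conductor exponent of $\pi\times\pi^\vee$, the
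functional equation gives the uncertainty inequality
$$
\ord W+\ord W^\natural\leq-a .
$$
Equality holds exactly when the Rankin--Selberg integral of $|W|^2$
against $\mathbf1_{\mathcal O^n}$ is a monomial times the $L$-factor.
We prove that equality is attained and, for tempered $\pi$, find all
cases of equality.

Schneider and Zink \cite{sz} attach to $\pi$ a representation $\tau_\pi$
of $\GL_n(\mathcal O)$, built from a Bushnell--Kutzko type.
Theorem~\ref{thm:test} shows, for every generic $\pi$, that all nonzero
vectors of $\tau_\pi$ attain equality. It also shows that they are test
vectors for every pair of the same inertial type.
Theorem~\ref{thm:unique}, the main result, shows that for tempered $\pi$
there are no other extremal vectors. Thus $\tau_\pi$ is the first
nonzero step of a filtration defined by supports alone
(Corollary~\ref{cor:newform}). This description involves no strata and
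no choices, and holds for every residue field. The usual
characterization of a $K$-type, by the representations in which it
occurs, gives uniqueness for supercuspidals \cite{paskunas} but can fail
for principal series of $\GL_2$ when $q=2$ \cite{henniart}.

To prove uniqueness we differentiate the normalized integral at $s=1$.
This gives a self-adjoint operator $\Omega_\pi$ commuting with
$\GL_n(\mathcal O)$, and we show that $\Omega_\pi\geq0$ with kernel
$\tau_\pi$. It plays the part of the norm that defines Vogan's lowest
$K$-types for real groups \cite{vogan}. For discrete series, positivity
comes from convexity in $s$. For induced representations, $\Omega_\pi$
is the sum of the operators of the two blocks and the logarithmic
derivative of an intertwining operator. We do not prove uniqueness for
non-tempered $\pi$, and we do not treat pairs of different inertial types.

The support count of Section~\ref{sec:support}, and its combination with
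the functional equation, are due to Karameris \cite[\S6]{karameris}.
Lapid \cite{lapid} used the integral of $|W|^2$ and its functional
equation to bound supports for supercuspidals. The transfer in
Section~\ref{sec:types} follows the method used for Plancherel measures
in \cite{bhk}. Local intertwining operators are studied as rational
functions unitary on a circle in \cite{flm}.

Let $F$ be a finite extension of $\mathbb Q_p$, with integers
$\mathcal O$, uniformizer $\varpi$ and residue field $\mathfrak f$ of
order $q$. Put $G=\GL_n(F)$ and $K=\GL_n(\mathcal O)$. Let $I$ be the
standard Iwahori subgroup, $N$ the upper unipotent subgroup, $P$ the
stabilizer of $e_n=(0,\ldots,0,1)$, and $w_0$ the antidiagonal
permutation matrix. Write $v(g)$ for the valuation of $\det g$, and
$$
\nu=|\det|,\qquad X=q^{-s},\qquad\varphi=\mathbf1_{\mathcal O^n},
\qquad\vol(\mathcal O^n)=1.
$$
The sign $\times$ denotes normalized induction, and $\bar\sigma$ is the
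complex conjugate of $\sigma$.

Fix an additive character $\psi$ of conductor $\mathcal O$. Generic
representations are irreducible and are identified with their
$\psi$-Whittaker models. For $W\in\pi$, $W'\in\sigma$ and
$\Phi\in C_c^\infty(F^n)$, put
$$
Z(s,W,W',\Phi)=\int_{N\backslash G}W(g)\overline{W'(g)}\,
\Phi(e_ng)|\det g|^s\,dg .
$$
We omit $\Phi$ when $\Phi=\varphi$. For tempered $\pi,\sigma$ the
integral converges absolutely for $\re s>0$. For tempered $\pi$ the form
$\langle W,W'\rangle=\int_{N\backslash P}W\overline{W'}$ is
$G$-invariant \cite{bernstein}, and we normalize measures so that
\begin{equation}\label{eq:one}
Z(1,W,W',\Phi)=\langle W,W'\rangle\int_{F^n}\Phi .
\end{equation}

Every generic representation is a product of generalized Steinberg
representations $\St_m(\rho)$ with $\rho$ supercuspidal
\cite[Theorem~9.7]{zelevinsky}; segments are centered at $\rho$. Two
generic representations have the same \emph{inertial type} if their
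factors agree up to order and unramified twists. Equivalently, their
parameters agree on inertia and have the same monodromy. Define
$a(\pi\times\bar\sigma)$ by
$\varepsilon(s,\pi\times\bar\sigma,\psi)=cX^{a(\pi\times\bar\sigma)}$,
and put $a=a(\pi\times\pi^\vee)$. If $\pi$ and $\sigma$ have the same
inertial type, then $a(\pi\times\bar\sigma)=a$.

\section{Auxiliary Identities}\label{sec:aux}

The integer $\ord W$ is finite for $W\neq0$ and is unchanged by
translation under $K$. Put $\ord0=+\infty$. The function $W^\natural$
belongs to $\bar\pi^\vee$, and $W^{\natural\natural}=W$.

\begin{lemma}\label{lem:degree}
Let $\pi,\sigma$ be generic. Then $Z(s,W,W')/L(s,\pi\times\bar\sigma)$
is a Laurent polynomial in $X$ whose exponents $j$ satisfy
$$
\ord W\leq j\leq-a(\pi\times\bar\sigma)-\ord W^\natural .
$$
If $W'=W\neq0$, both endpoints occur. In particular
$\ord W+\ord W^\natural\leq-a$.
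\end{lemma}

\begin{proof}
Call the quotient $p(X)$, and let $p^\natural(X)$ be the quotient for
the pair $(W'^\natural,W^\natural)$. By \cite[Theorem~2.7]{jpss}, both
are Laurent polynomials, and since $\widehat\varphi=\varphi$,
\begin{equation}\label{eq:fe}
p^\natural(q^{-1}X^{-1})=cX^{a(\pi\times\bar\sigma)}p(X),\qquad c\neq0.
\end{equation}
The coefficient of $X^j$ in $Z$ is the integral over $v(g)=j$. It
vanishes for $j<\ord W$, and it is positive for $j=\ord W$ if $W'=W$.
An inverse $L$-factor has constant term $1$, so the same holds for $p$.
Applying this to $p^\natural$ and using \eqref{eq:fe} gives the upper
endpoint.
\end{proof}

\begin{definition}
For tempered $\pi$ put $\Lambda(s)=q^{as/2}L(s,\pi\times\pi^\vee)$.
Define operators $A_\pi(s)$ and $\Omega_\pi$ on $\pi$ by
$$
Z(s,W,W')=\frac{\Lambda(s)}{\Lambda(1)}\langle A_\pi(s)W,W'\rangle,
\qquad\Omega_\pi=A_\pi'(1).
$$
\end{definition}

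These operators exist and commute with $K$, because $Z$ is $K$-invariant
and $\pi$ is admissible. The operator $A_\pi(s)$ is self-adjoint for
real $s$, hence so is $\Omega_\pi$.

\begin{lemma}\label{lem:A}
For tempered $\pi$,
$$
\langle A_\pi(1-s)W^\natural,W^\natural\rangle=\langle A_\pi(s)W,W\rangle,
\qquad A_\pi(0)=A_\pi(1)=\mathrm{id}.
$$
In particular, if $\langle A_\pi(s)W,W\rangle$ is a multiple of a power
of $X$, then it is constant.
\end{lemma}

\begin{proof}
By \eqref{eq:fe}, the first identity holds up to a constant $c$
independent of $W$ and $s$. At $s=1/2$ both sides are positive, so
$c>0$. Since $\natural$ is an involution of $\pi$, we have $c^2=1$.
Equation~\eqref{eq:one} gives $A_\pi(1)=\mathrm{id}$. The form
$\langle W'^\natural,W^\natural\rangle$ is an invariant inner product,
hence a positive multiple of $\langle W,W'\rangle$. The multiple again
has square $1$. Taking $s=0$ gives $A_\pi(0)=\mathrm{id}$.
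\end{proof}

The next identity expresses products of zeta integrals through matrix
coefficients. It is the equal-rank form of
\cite[Proposition~4.10]{zhang} and also occurs in the proof of
\cite[Proposition~8.2]{blx}. Put
$$
h_s(g)=|\det g|^s\vol(\mathcal O^n\cap\mathcal O^ng^{-1}).
$$

\begin{lemma}\label{lem:coeff}
There is $C>0$, depending only on the measures, such that for tempered
$\pi,\sigma$ and $\re s=1/2$,
$$
\int_G\langle\pi(g)W_1,W_2\rangle
\overline{\langle\sigma(g)W_1',W_2'\rangle}\,h_s(g)\,dg
=C\,Z(s,W_1,W_1')\overline{Z(s,W_2,W_2')}.
$$
\end{lemma}

\begin{proof}
The functions $F_i(g)=W_i(g)\varphi(e_ng)|\det g|^s$ lie in
$L^2(N\backslash G,\psi)$. By \eqref{eq:one}, their matrix coefficient is
$$
c(g)=\langle gF_1,F_2\rangle=\langle\pi(g)W_1,W_2\rangle h_s(g).
$$
If $g$ has elementary divisors $\varpi^{f_j}$, then
$|h_s(g)|=q^{-\sum|f_j|/2}$. Hence $c$ is a Harish-Chandra Schwartz
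function, and the integral converges absolutely.

Define $\widehat F_i(\sigma)\in\sigma$ by
$\langle\widehat F_i(\sigma),W'\rangle=Z(s,W_i,W')$. The
Whittaker--Plancherel theorem \cite[\S6.3]{sv}, \cite[\S2.14]{bp} gives
$$
c(g)=\int\langle\sigma(g)\widehat F_1(\sigma),\widehat F_2(\sigma)\rangle
\,d\mu(\sigma),
$$
where $\mu$ is a fixed multiple of the Plancherel measure of $G$. To
apply it, truncate $F_i$ to $v(g)\leq j$, which has compact support
modulo $N$, and let $j\to\infty$. Plancherel inversion on $G$
\cite{waldspurger} now proves the formula for almost all $\sigma$. Both
sides are continuous in unitarily induced families, so it holds for all
$\sigma$.
\end{proof}

We also need uniqueness of trilinear forms in an explicit range.

\begin{lemma}\label{lem:tri}
Let $\pi,\pi_1,\pi_2$ be tempered and let
$\sigma=\pi_1\nu^{u_1}\times\pi_2\nu^{u_2}$ be a representation of $G$,
with $\re u_1,\re u_2>0$. The space of $G$-invariant linear forms on
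$\pi\otimes\bar\sigma\otimes C_c^\infty(F^n)$ has dimension at most one.
\end{lemma}

\begin{proof}
This is the argument of \cite[Proposition~2.10]{jpss}. Filter
$C_c^\infty(F^n)$ by its two orbits, and filter $\pi|_P$ and $\sigma|_P$
by their derivatives \cite{bz}. The Whittaker pieces contribute one
dimension. Any other contribution requires a $\GL_j(F)$-invariant
pairing of the normalized derivatives $\pi^{(n-j)}$ and
$\bar\sigma^{(n-j)}$, with $1\leq j\leq n$. The nonzero derivatives of
$\St_m(\rho)$ are the $\St_{m-k}(\rho\nu^{k/2})$
\cite[Proposition~9.6]{zelevinsky}. By the Leibniz rule, central
exponents have real part $\geq0$ on the first derivative and $>0$ on the
second. There is therefore no such pairing.
\end{proof}

\section{Support of Parahoric Whittaker Functions}\label{sec:support}

For a partition $\gamma$ of $n$, let $S^\gamma$ be the Specht module of
the finite Hecke algebra. Let $\tau_\gamma$ be the irreducible
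representation of $K$ with $\tau_\gamma^I=S^\gamma$, so that
$\tau_{(n)}$ is trivial. Suppose that
$$
\pi=\St_{\lambda_1}(\chi_1)\times\cdots\times\St_{\lambda_r}(\chi_r),
\qquad\chi_j\text{ unramified},\qquad\mu=\lambda^t .
$$
As a module over the finite Hecke algebra, $\pi^I$ is induced from the
sign character of type $\lambda$. By Young's rule,
\begin{equation}\label{eq:kostka}
[\pi^I:S^\gamma]=K_{\gamma^t,\lambda}.
\end{equation}
This Kostka number vanishes unless $\gamma\trianglelefteq\mu$, and equals
$1$ for $\gamma=\mu$. Let $K_\mu$ be the standard parahoric of type
$\mu$. Since $\dim\tau_\gamma^{K_\mu}=K_{\gamma,\mu}$, the space
$\pi^{K_\mu}$ is a line, and it generates $\tau_\mu$.

\begin{lemma}[after Karameris]\label{lem:parahoric}
There are $g_\mu\in G$ and $C_\mu>0$ with the following property. If
$\pi,\sigma$ are generic of the above form with the same $\lambda$, and
$W,W'$ span their $K_\mu$-fixed lines, then $W(g_\mu)\neq0$ and
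$$
Z(s,W,W')=C_\mu W(g_\mu)\overline{W'(g_\mu)}\,
q^{as/2}L(s,\pi\times\bar\sigma).
$$
\end{lemma}

\begin{proof}
Since $a(\St_A\times\St_B)=AB-\min(A,B)$, we have
$a=n^2-\sum_b\mu_b^2$. A double coset $N\varpi^fwK_\mu$, with $w$ a
permutation, is determined by $f\in\mathbb Z^n$ and by the labels $b_i$
of the blocks containing $w^{-1}(i)$. Equivariance under the $i$-th
simple root group shows that $W$ vanishes there unless
$$
f_i-f_{i+1}\geq
\begin{cases}-1,&b_i>b_{i+1},\\0,&\text{otherwise}.\end{cases}
$$
The last row is integral when $f_n\geq0$. In that case the numbers
$k_i=f_i+n-i$ are nonnegative and weakly decreasing, and the labels
decrease strictly along equal values. The $\mu_b$ values with label $b$
are therefore distinct, so
$$
\sum_if_i\geq\sum_b\binom{\mu_b}2-\binom n2=-\frac a2 .
$$
Equality forces these values to be $0,\ldots,\mu_b-1$, which determines a
single double coset $Ng_\mu K_\mu$. The function $W^\natural$ is fixed by
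a $K$-conjugate of the parahoric with reversed blocks, so also
$\ord W^\natural\geq-a/2$. By Lemma~\ref{lem:degree}, $Z/L$ is a multiple
of $X^{-a/2}$, and its coefficient is the integral over $Ng_\mu K_\mu$.
Finally $Z(s,W,W)\neq0$, so $W(g_\mu)\neq0$.
\end{proof}

\section{Representation-theoretic realization}\label{sec:types}

\subsection{Semisimple types}

Fix a Bernstein component, with cuspidal pair
$$
M_0=\prod_i\GL_{d_i}(F)^{m_i},\qquad\bigotimes_i\rho_i^{\otimes m_i},
$$
where the $\rho_i$ are unitary and pairwise inertially inequivalent. Let
$t_i$ be the number of unramified characters fixing $\rho_i$. Let $F_i$
be the unramified extension of degree $t_i$, and put $q_i=q^{t_i}$.
Let $\mathcal H_i$ be the Iwahori--Hecke algebra of $\GL_{m_i}(F_i)$.
The algebra $\bigotimes_i\mathcal H_i$ has the standard basis $T_w$, for
$w\in\mathbf W=\prod_i(\mathbb Z^{m_i}\rtimes S_{m_i})$.

A tempered representation in the component has the form
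$$
\pi=\mathop{\times}_{i,j}\St_{\lambda_{ij}}(\rho_i\nu^{u_{ij}}),
\qquad\re u_{ij}=0 .
$$
Let $\lambda_i=(\lambda_{ij})_j$, a partition of $m_i$, and define the
tempered Iwahori-spherical representations
$$
\pi^{[i]}=\mathop{\times}_j\St_{\lambda_{ij}}(|\cdot|_{F_i}^{u_{ij}})
\quad\text{of }\GL_{m_i}(F_i).
$$

\begin{proposition}[Bushnell--Kutzko]\label{prop:bk}
There are an open subgroup $J\subseteq K$ and an irreducible unitary
representation $\vartheta$ of $J$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item The Hecke algebra $\mathcal H$ of $(J,\vartheta)$ is isomorphic to
$\bigotimes_i\mathcal H_i$ as a $*$-algebra. The elements $T_w$ are
supported on distinct double cosets $J\dot wJ$. If $w$ has translation
part $(f_{ij})$, then $\dot w$ is the product of
$\operatorname{diag}(\varpi_i^{f_{ij}})\in M_0$ and a block permutation
matrix. Here $\varpi_i\in\GL_{d_i}(F)$ has integral entries and
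$v(\varpi_i)=t_i$.
\item The functor $\mathcal M(\pi)=\Hom_J(\vartheta,\pi)$ kills the other
components and identifies the given one with the category of
$\mathcal H$-modules. For tempered $\pi$ one has
$\mathcal M(\pi)\simeq\bigotimes_i(\pi^{[i]})^I$.
\item For every parabolic subgroup $MU$ with $M\supseteq M_0$,
$$
J=(J\cap U)(J\cap M)(J\cap\overline U),
$$
and $\vartheta$ is trivial on the outer factors. The projection
$\mathcal M(\pi)\to\Hom_{J\cap M}(\vartheta,\pi_U)$ to the Jacquet module
is bijective.
\item For $M=M_0$, this bijection carries the action of a Bernstein
subalgebra $\mathcal A\subseteq\mathcal H$ to that of the Hecke algebra
of $(J\cap M_0,\vartheta)$. One has $\mathcal H=\mathcal A\mathcal H_K$,
where $\mathcal H_K$ is the subalgebra supported in $K$.
\end{enumerate}
\end{proposition}

\begin{remark}
The pair is the semisimple type of \cite[\S1.5 and \S8]{bk99}, placed in
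$K$ as in \cite[\S6]{sz}. The element $\varpi_i$ is a uniformizer of the
field of a maximal simple type in $\rho_i$, and $\mathcal O^{d_i}$ is a
member of its lattice chain. For (a) and (b) see also
\cite[(5.6.6), (7.6.20), \S7.7]{bk93}, and \cite{bhk} for the
involutions. Parts (c) and (d) are the properties of a cover
\cite[\S\S7--8]{bk98}, together with the Bernstein presentation.
\end{remark}

The algebra $\mathcal H_K$ is the product of the finite Hecke algebras.
The functor $\mathcal M$ matches the irreducible representations of $K$
containing $\vartheta$ with the simple $\mathcal H_K$-modules, and it
preserves multiplicities.

\begin{definition}
Let $\pi$ be generic with segment lengths $(\lambda_i)_i$, and put
$\mu_i=\lambda_i^t$. Its Schneider--Zink type $\tau_\pi$ is the
irreducible representation of $K$ with
$\mathcal M(\tau_\pi)=\bigotimes_iS^{\mu_i}$.
\end{definition}

Unramified twists of the factors do not change the restriction of a
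product to $K$. By \eqref{eq:kostka}, any product $\pi'$ of generalized
Steinberg representations in the component, with segment lengths
$(\lambda_i')_i$, therefore satisfies
\begin{equation}\label{eq:mult}
[\pi':\tau_\pi]=\prod_iK_{\lambda_i,\lambda_i'}.
\end{equation}
In particular $\tau_\pi$ occurs once in $\pi$, and we regard it as a
subspace.

\subsection{Transfer of the integral}

Fix a unit vector $\xi$ of $\vartheta$. For tempered $\pi$ and
$x\in\mathcal M(\pi)$, put $W_x=x(\xi)$ and
$\langle x,x'\rangle=\langle W_x,W_{x'}\rangle$. Both sides of
Proposition~\ref{prop:bk}(b) are simple unitary modules, so we may
identify them isometrically. Define a sesquilinear form by
$$
Z^\flat\Bigl(s,\bigotimes_ix_i,\bigotimes_iy_i\Bigr)=\prod_iZ(s,x_i,y_i),
$$
the $i$-th integral being taken over $\GL_{m_i}(F_i)$. Multiplicativity
and the formula for Steinberg pairs \cite[\S\S8--9]{jpss} give
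\begin{equation}\label{eq:L}
L(s,\pi\times\bar\sigma)=\prod_iL(s,\pi^{[i]}\times\bar\sigma^{[i]}).
\end{equation}

\begin{proposition}[Transfer]\label{prop:transfer}
There is $C>0$ such that, for all tempered $\pi,\sigma$ in the component,
$x,x'\in\mathcal M(\pi)$, $y,y'\in\mathcal M(\sigma)$ and $\re s=1/2$,
$$
Z(s,W_x,W_y)\overline{Z(s,W_{x'},W_{y'})}
=C\,Z^\flat(s,x,y)\overline{Z^\flat(s,x',y')}.
$$
\end{proposition}

\begin{proof}
Put $\Psi_\pi(g)=x'^*\pi(g)x$ and $\Psi_\sigma(g)=y'^*\sigma(g)y$ in
$\operatorname{End}(\vartheta)$. By Schur's lemma, $Z(s,x(\xi),y(\xi))$
does not depend on the unit vector $\xi$. Summing Lemma~\ref{lem:coeff}
over pairs of vectors in an orthonormal basis of $\vartheta$ shows that
the left side is a fixed positive multiple of
$$
\int_G\operatorname{tr}\bigl(\Psi_\pi(g)\Psi_\sigma(g)^*\bigr)h_s(g)\,dg .
$$
Realize $\mathcal H$ as functions $T:G\to\operatorname{End}(\vartheta)$
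acting by $Tx=\int\pi(g)\,x\,T(g)\,dg$. Then
$$
\langle Tx,x'\rangle
=\frac1{\dim\vartheta}\int_G\operatorname{tr}(\Psi_\pi(g)T(g))\,dg .
$$
The restriction of $\Psi_\pi^*$ to a double coset of $J$ belongs to
$\mathcal H$. It is thus a multiple of $T_w$ on $J\dot wJ$, and it
vanishes on the other double cosets. The squared $L^2$-norm of $T_w$ is
a fixed multiple of the coefficient of $T_1$ in $T_w^*T_w$, which is
$q_w=\prod_iq_i^{\ell(w_i)}$. Since $h_s$ is $K$-bi-invariant, the
integral is a fixed positive multiple of
$$
\sum_{w\in\mathbf W}q_w^{-1}h_s(\dot w)\,
\langle T_wx,x'\rangle\overline{\langle T_wy,y'\rangle}.
$$
By Proposition~\ref{prop:bk}(a),
$$
h_s(\dot w)=\prod_{i,j}q_i^{-sf_{ij}-\max(-f_{ij},0)}.
$$
This is the product of the corresponding functions on the groups
$\GL_{m_i}(F_i)$. The same calculation for their Iwahori subgroups
therefore expresses the right side by the same sum.
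\end{proof}

\section{The \texorpdfstring{$\GL_n\times\GL_n$}{GLn x GLn}
Rankin--Selberg integral}\label{sec:test}

For a fixed inertial type, put
$$
D=\{g\in G:e_ng\in\mathcal O^n,\ v(g)=-a/2\},\qquad
(W,W')_D=\int_{N\backslash D}W(g)\overline{W'(g)}\,dg .
$$

\begin{theorem}[Existence]\label{thm:test}
Let $\pi,\sigma$ be generic representations of $G$ of the same inertial
type. Every nonzero $W\in\tau_\pi$ satisfies
$$
\ord W=\ord W^\natural=-a/2 .
$$
Restriction to $D$ maps $\tau_\pi$ and $\tau_\sigma$ isomorphically onto
the same space of functions. For $W\in\tau_\pi$ and $W'\in\tau_\sigma$,
$$
\boxed{Z(s,W,W')=(W,W')_D\;q^{as/2}L(s,\pi\times\bar\sigma).}
$$
\end{theorem}

\begin{proof}
The formula follows from the first assertion and Lemma~\ref{lem:degree}.
The first assertion also makes restriction to $D$ injective. It remains
to prove that assertion and the equality of the two images.

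Suppose first that $\pi,\sigma$ are tempered. Let $x=\bigotimes x_i$ and
$y=\bigotimes y_i$ be products of nonzero $K_{\mu_i}$-fixed vectors, so
that $W_x\in\tau_\pi$ and $W_y\in\tau_\sigma$. By
Proposition~\ref{prop:transfer}, Lemma~\ref{lem:parahoric} and
\eqref{eq:L},
\begin{equation}\label{eq:modulus}
\left|\frac{Z(s,W_x,W_y)}{L(s,\pi\times\bar\sigma)}\right|
=C'\prod_i|x_i(g_{\mu_i})\,y_i(g_{\mu_i})|\neq0\qquad(\re s=1/2),
\end{equation}
where $C'$ depends only on the inertial type. A Laurent polynomial of
constant modulus on a circle is a monomial. Taking $y=x$ and using
Lemma~\ref{lem:A}, we find that $\langle A_\pi(s)W_x,W_x\rangle$ is
constant. Since $\tau_\pi$ has multiplicity one,
\begin{equation}\label{eq:id}
A_\pi(s)|_{\tau_\pi}=\mathrm{id}.
\end{equation}
Lemma~\ref{lem:degree} now gives $\ord W=\ord W^\natural=-a/2$ on
$\tau_\pi$. Equation~\eqref{eq:modulus}, applied to the pairs $(x,y)$,
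$(x,x)$ and $(y,y)$, then gives
$$
|(W_x,W_y)_D|^2=(W_x,W_x)_D\,(W_y,W_y)_D .
$$
This is equality in the Cauchy--Schwarz inequality, so $W_x|_D$ and
$W_y|_D$ are proportional. Their $K$-spans form one space $\mathcal S$,
depending only on the inertial type.

In general, fix unitary discrete series $\delta_j$ and realize all the
representations $\delta_1\nu^{u_1}\times\cdots\times\delta_r\nu^{u_r}$
on one space of functions on $K$. The Jacquet integral gives Whittaker
functions $W_{f,u}$ whose values are entire in $u$, and the map
$f\mapsto W_{f,u}$ is nonzero for every $u$ \cite[\S\S1--2]{cs}. Let $f$
belong to the Schneider--Zink type. The conditions
$$
\ord W_{f,u}\geq-a/2,\qquad\ord W_{f,u}^\natural\geq-a/2,\qquad
W_{f,u}|_D\in\mathcal S
$$
are linear relations among values of $W_{f,u}$. They hold for imaginary
$u$, hence for all $u$. When the product is irreducible, the Jacquet
integral is an isomorphism onto its Whittaker model.
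Lemma~\ref{lem:degree} then forces equality in the first two conditions.
The image of restriction is all of $\mathcal S$ by dimension.
\end{proof}

\subsection{Exact test vectors}

One translation removes the power of the conductor.

\begin{corollary}[Exact Test Vectors]
Let $W\in\tau_\pi$ satisfy $(W,W)_D=1$, and let $W'\in\tau_\sigma$ agree
with $W$ on $D$. For any $g_0\in G$ with $v(g_0)=-a/2$,
$$
Z\bigl(s,\pi(g_0)W,\sigma(g_0)W',\mathbf1_{\mathcal O^ng_0^{-1}}\bigr)
=L(s,\pi\times\bar\sigma).
$$
\end{corollary}

\begin{proof}
The change of variable $g\mapsto gg_0^{-1}$ multiplies the integral of
Theorem~\ref{thm:test} by $|\det g_0|^{-s}=q^{-as/2}$.
\end{proof}

\begin{remark}
Let $\Pi,\Sigma$ be cuspidal representations of $\GL_n$ over $\mathbb Q$
with the same inertial type at every prime, for instance $\Sigma=\Pi$.
Choose cusp forms whose finite components are $W,W'$ as above, without
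translating them. Their integral against the mirabolic Eisenstein series
of \emph{level one} unfolds to the archimedean integral times
$\mathfrak N^{s/2}\prod_pL(s,\Pi_p\times\bar\Sigma_p)$, where
$\mathfrak N$ is the conductor of the pair. Every ramified Euler factor
is present, and temperedness is not needed.
\end{remark}

\section{Uniqueness of the extremal
\texorpdfstring{$K$}{K}-type}\label{sec:unique}

\subsection{Statement}

\begin{theorem}[Uniqueness]\label{thm:unique}
Let $\pi$ be tempered. Every $W\in\pi$ satisfies
$$
\boxed{\int_{N\backslash G}|W(g)|^2\varphi(e_ng)\,|\det g|\log|\det g|\,dg
\ \geq\ \frac{\Lambda'(1)}{\Lambda(1)}\,\langle W,W\rangle .}
$$
For $W\neq0$ the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $W\in\tau_\pi$;
\item $\ord W+\ord W^\natural=-a$;
\item $Z(s,W,W)$ is a monomial in $q^{-s}$ times $L(s,\pi\times\pi^\vee)$;
\item the inequality above is an equality.
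\end{enumerate}
\end{theorem}

\begin{corollary}[Newforms]\label{cor:newform}
For tempered $\pi$, the $K$-stable subspaces
$$
\pi(k)=\{W\in\pi:\ord W\geq-k,\ \ord W^\natural\geq-k\}
$$
exhaust $\pi$, and
$$
\pi(k)=0\quad(k<a/2),\qquad\pi(a/2)=\tau_\pi .
$$
Two tempered representations have the same inertial type exactly when
their first nonzero steps are isomorphic as representations of $K$.
\end{corollary}

\begin{proof}
Combine Lemma~\ref{lem:degree} with Theorems~\ref{thm:test}
and~\ref{thm:unique}. The representation $\tau_\pi$ determines the
Bernstein component by Proposition~\ref{prop:bk}(b), and its module
$\mathcal M(\tau_\pi)$ determines the segment lengths.
\end{proof}

The difference of the two sides in Theorem~\ref{thm:unique} is
$\langle\Omega_\pi W,W\rangle$. Theorem~\ref{thm:test},
Lemma~\ref{lem:degree} and Lemma~\ref{lem:A} give, in turn,
(i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(iv). Since
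$\tau_\pi\subseteq\ker\Omega_\pi$ by \eqref{eq:id}, it remains to prove
\begin{equation}\label{eq:goal}
\Omega_\pi\geq0,\qquad\ker\Omega_\pi\text{ is irreducible under }K.
\end{equation}

\subsection{Discrete series}

Let $\pi=\St_m(\rho)$ with $\rho$ unitary. Let $t$ be the number of
unramified characters fixing $\rho$, and put $q_\rho=q^t$. Then
$$
L(s):=L(s,\pi\times\pi^\vee)=\prod_{j=0}^{m-1}(1-q_\rho^{-j-s})^{-1}.
$$
For real $x>0$, expand $q_\rho^{xs}L(s)^{-1}$ in the exponentials
$q_\rho^{(x-i)s}$. Let $u_x(s)$ be the sum of the terms with $x-i>0$.

\begin{lemma}\label{lem:convex}
One has $u_x''(s)>0$ for all real $s\geq0$.
\end{lemma}

\begin{proof}
Put $r(x)=\max(x,0)^2$, $(Sr)(x)=r(x-1)$ and $c_j=q_\rho^{-j-s}$. Then
$$
u_x''(s)=(\log q_\rho)^2q_\rho^{xs}
\Bigl(\prod_{j=0}^{m-1}(1-c_jS)\,r\Bigr)(x).
$$
Since $c_0\leq1$, the function $r_1=(1-c_0S)r$ is nonnegative,
nondecreasing, and positive for $x>0$. Let $\epsilon_i$ be the elementary
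symmetric polynomials in $c_1,\ldots,c_{m-1}$. We have
$\epsilon_1<\sum_{j\geq1}2^{-j}=1$ and
$\epsilon_{i+1}\leq\epsilon_1\epsilon_i$. Thus
$\sum_i(-1)^i\epsilon_ir_1(x-i)$ is an alternating sum with
nonincreasing terms. It is at least $r_1(x)-\epsilon_1r_1(x-1)>0$.
\end{proof}

\begin{proposition}\label{prop:discrete}
Assertion \eqref{eq:goal} holds for discrete series.
\end{proposition}

\begin{proof}
Put $p(s)=\langle A_\pi(s)W,W\rangle$, a finite sum of exponentials
$q_\rho^{xs}$. By definition,
$$
p(s)=L(s)^{-1}\sum_xb_xq_\rho^{xs},\qquad
\sum_xb_xq_\rho^{xs}=\Lambda(1)q^{-as/2}Z(s,W,W).
$$
Here $b_x\geq0$, and only finitely many $x>0$ occur. The part of $p$
with positive exponents is therefore $\sum_{x>0}b_xu_x(s)$. By
Lemma~\ref{lem:A}, the part with negative exponents is obtained in the
same way from $W^\natural$, with $s$ replaced by $1-s$. Hence
$$
p(s)=c+\sum_{x>0}b_xu_x(s)+\sum_{x>0}b_x^\natural u_x(1-s),
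\qquad b_x,b_x^\natural\geq0 .
$$
By Lemma~\ref{lem:convex}, $p$ is constant or strictly convex on
$[0,1]$. Since $p(0)=p(1)$, we get $p'(1)\geq0$, with equality only if
$p$ is constant. In particular $\Omega_\pi\geq0$.

Suppose that $\ker\Omega_\pi$ contains a unit vector $W_2$ orthogonal to
$\tau_\pi$, and choose a unit vector $W_1\in\tau_\pi$. Then
$Z(s,W_i,W_i)=\Lambda(s)/\Lambda(1)$ for both $i$. Put
$$
\mathcal I_d=\int_{v(g)=d}|\langle\pi(g)W_1,W_2\rangle|^2
\vol(\mathcal O^n\cap\mathcal O^ng^{-1})\,dg,\qquad
L(s)=\sum_{j\geq0}\ell_jq_\rho^{-js}.
$$
Lemma~\ref{lem:coeff} gives $\sum_d\mathcal I_dq^{-ds}=C'L(s)L(1-s)$ on
$\re s=1/2$, with $C'>0$. Comparing coefficients,
$$
\mathcal I_{td}=C'\sum_{j\geq0}\ell_{j+d}\,\ell_jq_\rho^{-j}\qquad(d\geq0).
$$
The $\ell_j$ increase to a finite limit $\ell_\infty$. Translating by
the central element $\varpi^{tk}$ and using monotone convergence, we see
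that $\mathcal I_{ntk}$ tends to
$\mathcal I_\infty=\int_{v(g)=0}|\langle\pi(g)W_1,W_2\rangle|^2dg$ as
$k\to\infty$. Consequently
$$
\frac{\mathcal I_0}{\mathcal I_\infty}
=\sum_{j\geq0}\frac{\ell_j}{\ell_\infty}\cdot\frac{\ell_jq_\rho^{-j}}{L(1)}.
$$

Let $Y,Y'$ be independent random variables with generating functions
proportional to
$$
\prod_{j=1}^{m-1}(1-q_\rho^{-j}T)^{-1}
\qquad\text{and}\qquad
\prod_{j=1}^{m}(1-q_\rho^{-j}T)^{-1}.
$$
Then $\Pr(Y\leq j)=\ell_j/\ell_\infty$ and
$\Pr(Y'=j)=\ell_jq_\rho^{-j}/L(1)$, so the ratio is $\Pr(Y\leq Y')$.
The variable $Y'$ is the sum of a copy of $Y$ and a nonnegative
variable. By symmetry, and because ties have positive probability, the
ratio exceeds $1/2$.

On the other hand, the matrix coefficient vanishes on $K$. If $v(g)=0$
and $g\notin K$, the lattices $\mathcal O^n$ and $\mathcal O^ng^{-1}$
are distinct and have the same volume. Their intersection has volume at
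most $1/q$. Hence $\mathcal I_0/\mathcal I_\infty\leq1/q\leq1/2$, a
contradiction.
\end{proof}

\subsection{The opposite induced model}

Now let $\pi=\pi_1\times\pi_2$, with $\pi_i$ tempered of rank
$n_i\geq1$. Let $Q=MU$ be the standard parabolic of type $(n_1,n_2)$,
and put
$$
\mathcal V=\Ind_{Q\cap K}^K(\pi_1\otimes\pi_2),\qquad
\mathcal V^{\mathrm{opp}}=\Ind_{\overline Q\cap K}^K(\pi_1\otimes\pi_2),
$$
with their $L^2$ inner products. Identify $\pi$ isometrically with
$\mathcal V$, and write $\tau=\tau_\pi$. After conjugating
$(J,\vartheta)$ by a permutation matrix, we may assume that
$M_0\subseteq M$ and that our cuspidal pair is the inertial support of
$\pi_1\otimes\pi_2$ in $M$.

Let $f_z\in\Ind_Q^G(\pi_1\nu^z\otimes\pi_2)$ extend $f\in\mathcal V$. The
standard intertwining operator
$$
\mathscr M(z):\mathcal V\to\mathcal V^{\mathrm{opp}},\qquad
(\mathscr M(z)f)(k)=\int_{\overline U}f_z(\bar uk)\,d\bar u,
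\qquad\vol(\overline U(\mathcal O))=1,
$$
converges for $\re z>0$ and is rational in $q^{-z}$
\cite[\S IV]{waldspurger}. In the Iwasawa decomposition of $\bar u$, the
first Levi block has $|\det|\leq1$, with equality exactly on
$\overline U(\mathcal O)$. Thus $\mathscr M(z)$ is a power series in
$q^{-z}$, with constant term
$$
(\mathscr M(\infty)f)(k)=\int_{\overline U(\mathcal O)}f(\bar uk)\,d\bar u .
$$
Let $\mathsf p$ be averaging over $\overline U(\mathcal O)$ on
$\mathcal V$. Let $\mathsf e$ and $\mathsf e_M$ be the projections onto
the $\vartheta$-isotypic parts of $\mathcal V$ and $\pi_1\otimes\pi_2$,
for $J$ and $J\cap M$ respectively. The factorization in
Proposition~\ref{prop:bk}(c) gives
\begin{equation}\label{eq:ev}
(\mathsf e\mathsf pf)(1)=\mathsf e_M\bigl((\mathscr M(\infty)f)(1)\bigr).
\end{equation}

Fix an isometric $K$-embedding $\iota:\tau\to\mathcal V^{\mathrm{opp}}$.
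By multiplicity one, $\mathscr M(z)|_\tau=c(z)\iota$ for a scalar
$c(z)$. We normalize the intertwining operator on $\tau$ by putting
$R(z)=\mathscr M(z)/c(z)$.

\begin{lemma}\label{lem:R}
The scalar $c(z)$ is nonzero for $\re z>0$ and for $z=\infty$. The
operator $R(z)$ is regular and unitary for $\re z=0$, and
$$
\|R(z)\|\leq1\qquad(\re z\geq0\text{ or }z=\infty).
$$
Moreover, $\mathsf e_M((\mathscr M(\infty)f)(1))\neq0$ for some $f\in\tau$.
\end{lemma}

\begin{proof}
For $\re z>0$, the image of $\mathscr M(z)$ is the Langlands quotient.
Each constituent of the kernel occurs in a product whose segments are
obtained by repeatedly replacing a linked pair by its union and
intersection \cite[Theorem~7.1]{zelevinsky}, \cite{rodier}. These
operations strictly increase some $\lambda_i$ in the dominance order. By
\eqref{eq:mult}, the kernel does not contain $\tau$, so $c(z)\neq0$.

We next show that $f\mapsto f(1)$ is nonzero on $\mathsf e\tau$. Choose
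a parabolic $M_0U_0\subseteq Q$ such that
$(\pi_1\otimes\pi_2)_{U_0\cap M}$ contains $\vartheta|_{J\cap M_0}$.
Evaluation at $1$ maps $\pi_{U_0}$ onto this Jacquet module, up to an
unramified twist. By Proposition~\ref{prop:bk}(c),(d), the resulting map
$$
\mathcal M(\pi)\longrightarrow
\Hom_{J\cap M_0}\bigl(\vartheta,(\pi_1\otimes\pi_2)_{U_0\cap M}\bigr)
$$
is nonzero and has $\mathcal A$-stable kernel. Since $\mathcal M(\pi)$ is
simple,
$\mathcal M(\pi)=\mathcal H\mathcal M(\tau)=\mathcal A\mathcal M(\tau)$.
The kernel therefore does not contain $\mathcal M(\tau)$, as claimed.

A vector killed by $\mathsf p$ has zero image in $\pi_{\overline U}$. By
Proposition~\ref{prop:bk}(c), $\mathsf p$ is injective on
$\mathsf e\mathcal V$. Hence $\mathsf e\mathsf p$ is positive definite,
and so bijective, on $\mathsf e\tau$. Equation~\eqref{eq:ev} now gives
the last assertion, and with it $c(\infty)\neq0$.

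For generic imaginary $z$, the operator $R(z)$ intertwines irreducible
unitary representations and is isometric on $\tau$, so it is unitary.
On each $K$-isotypic space it is thus a rational function of $q^{-z}$
without poles in the closed unit disc, and unitary on the circle. The
maximum principle gives the bound.
\end{proof}

\subsection{Splitting the derivative}

Let $A_i(s)$ and $\Omega_i$ be the operators $A_{\pi_i}(s)$ and
$\Omega_{\pi_i}$, applied to the values of functions in $\mathcal V$ or
$\mathcal V^{\mathrm{opp}}$. We give each block its own variable. The
resulting integral can be evaluated on two lines through $(1,1)$, and
these determine its derivative along the diagonal.

\begin{proposition}[Block formula]\label{prop:split}
For $f\in\mathcal V$,
$$
\boxed{\langle\Omega_\pi f,f\rangle
=\langle\Omega_1f,f\rangle+\langle\Omega_2R(0)f,R(0)f\rangle
-\langle R(0)f,R'(0)f\rangle.}
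$$
\end{proposition}

\begin{proof}
For $y\in\mathbb C^2$, realize
$\sigma_y=\pi_1\nu^{\bar y_1}\times\pi_2\nu^{\bar y_2}$ on $\mathcal V$,
with Jacquet integrals $W_{f,y}$. Put
$$
\mathcal Z_y(f,f',\Phi)=
\left.\frac{Z(s,W_{f,0},W_{f',y},\Phi)}
{L(s+y_1,\pi\times\bar\pi_1)L(s+y_2,\pi\times\bar\pi_2)}\right|_{s=0}.
$$
Each coefficient of the quotient, as a series in $X$, is a Laurent
polynomial in $q^{-y_1},q^{-y_2}$. For each $y$ with $\sigma_y$
irreducible, only finitely many are nonzero. By Baire's theorem, all but
finitely many vanish identically. Hence $\mathcal Z_y$ is a polynomial
family of $G$-invariant forms on
$\pi\otimes\bar\sigma_y\otimes C_c^\infty(F^n)$.

Let $f_0\in\tau$ be a unit vector. By Theorem~\ref{thm:test},
$\mathcal Z_y(f_0,f_0,\varphi)\neq0$ whenever $\sigma_y$ is irreducible.
The rational function
$$
B_y(f,f')=\mathcal Z_y(f,f',\varphi)/\mathcal Z_y(f_0,f_0,\varphi)
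$$
is regular at all such $y$, in particular near $(1,1)$. By \eqref{eq:id},
\begin{equation}\label{eq:diag}
B_{(s,s)}(f,f')=\langle A_\pi(s)f,f'\rangle .
\end{equation}

We claim that
\begin{equation}\label{eq:line1}
B_{(s,1)}(f,f')=\langle A_1(s)f,f'\rangle .
\end{equation}
For $g\in G$ and $x_1\in F^{n_1}$, put
$\Phi_g(x_1)=\int_{F^{n_2}}\Phi((x_1,x_2)g)\,dx_2$. Extend $f$ to a
section of $\pi$ and $f'$ to a section of $\sigma_{(s,1)}$, with
$\re s>0$. Define $H(g)$ by pairing $f(g)$ with $f'(g)$, using
$Z(s,\cdot,\cdot,\Phi_g)$ on $\pi_1$ and the inner product on $\pi_2$.
Left translation by an element of $Q$ with Levi part $m=(m_1,m_2)$
multiplies $H$ by
$$
\delta_Q(m)\cdot|\det m_1|^s|\det m_2|\cdot
|\det m_1|^{-s}|\det m_2|^{-1}=\delta_Q(m).
$$
Therefore $\int_KH(k)\,dk$ is a $G$-invariant form. At $\Phi=\varphi$ it
is a nonzero scalar times $\langle A_1(s)f,f'\rangle$. By
Lemma~\ref{lem:tri},
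$$
\langle A_1(s)f,f'\rangle=p(s)B_{(s,1)}(f,f'),\qquad
p(s)=\langle A_1(s)f_0,f_0\rangle,
$$
as rational functions of $X$.

Take $f=f'\neq0$ with values in $\tau_{\pi_1}\otimes\pi_2$. The left side
is then a nonzero constant by \eqref{eq:id}, so $p(s)\neq0$ whenever
$\sigma_{(s,1)}$ is irreducible. Twisting $\pi_2$ by an unramified
unitary character does not change $\mathcal V$, $\tau$ or $p$. For any
given $s$, some such twist makes $\sigma_{(s,1)}$ irreducible. Thus the
Laurent polynomial $p$ has no zeros, and is a monomial. As
$p(0)=p(1)=1$, this proves \eqref{eq:line1}.

Apply \eqref{eq:line1} to $\pi_2\times\pi_1$, realized on
$\mathcal V^{\mathrm{opp}}$, and pull the invariant form back by $R(0)$
and $R(1-\bar s)$. Both operators equal $\iota$ on $\tau$, so the
normalization is preserved. Lemma~\ref{lem:tri} gives, for $s$ near $1$,
\begin{equation}\label{eq:line2}
B_{(1,s)}(f,f')=\langle A_2(s)R(0)f,R(1-\bar s)f'\rangle .
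\end{equation}
At $s=1$, the derivative of \eqref{eq:diag} is the sum of the
derivatives of \eqref{eq:line1} and \eqref{eq:line2}.
\end{proof}

\subsection{Completion of the proof}

\noindent\textbf{Proof of Theorem~\ref{thm:unique}.}
We prove \eqref{eq:goal} by induction on $n$, for all fields $F$ at once.
By Proposition~\ref{prop:discrete} we may assume $\pi=\pi_1\times\pi_2$.
By induction, $\Omega_{\pi_i}\geq0$ with kernel $\tau_i=\tau_{\pi_i}$.

\smallskip
\noindent\textbf{Positivity.}
Put $\eta(z)=\langle R(z)f,R(0)f\rangle$. By Lemma~\ref{lem:R},
$|\eta(z)|\leq\eta(0)=\|f\|^2$ for $\re z\geq0$. So $\re\eta$ attains its
maximum at the boundary point $0$, and $\eta'(0)$ is real. By Hopf's
lemma, either $\eta'(0)<0$ or $\eta$ is constant. In the second case
$R(z)f=R(0)f$ for all $z$, since $R(z)$ is a contraction. All three
terms in Proposition~\ref{prop:split} are therefore nonnegative, and
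$\Omega_\pi\geq0$.

\smallskip
\noindent\textbf{The kernel is generated by $\vartheta$.}
Let $f\in\ker\Omega_\pi$. The three terms vanish. Hence $f$ has values
in $\tau_1\otimes\pi_2$, and $R(\infty)f=R(0)f$ has values in
$\pi_1\otimes\tau_2$. Let $f_1$ be the pointwise orthogonal projection
of $f$ to $\pi_1\otimes\tau_2$. This projection commutes with
$\mathscr M(\infty)$, so $R(\infty)f_1=R(0)f$. Then $\|f\|\leq\|f_1\|$,
and $f=f_1$. We have shown that
\begin{equation}\label{eq:kernel}
f\in\Ind_{Q\cap K}^K(\tau_1\otimes\tau_2),\qquad
\|\mathscr M(\infty)f\|=|c(\infty)|\,\|f\|.
\end{equation}

Let $E\subseteq\ker\Omega_\pi$ be irreducible under $K$. By
\eqref{eq:kernel}, the vectors $(\mathscr M(\infty)f)(1)$ with $f\in E$
form a nonzero $(K\cap M)$-stable subspace of $\tau_1\otimes\tau_2$,
hence all of it. Taking $E=\tau$ and using the last assertion of
Lemma~\ref{lem:R}, we see that $\mathsf e_M\neq0$ on
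$\tau_1\otimes\tau_2$. For general $E$, equation~\eqref{eq:ev} then
gives $\mathsf eE\neq0$. Thus $E$ contains $\vartheta$, and it remains
to show that $E=\tau$.

\smallskip
\noindent\textbf{Reduction to the Iwahori-spherical case.}
Apply Proposition~\ref{prop:transfer} with $\sigma=\pi$ and with
$x'=y'\neq0$ in $\mathcal M(\tau)$. By \eqref{eq:id} and \eqref{eq:L},
$$
\langle A_\pi(s)W_x,W_y\rangle
=\Bigl\langle\Bigl(\bigotimes_iA_{\pi^{[i]}}(s)\Bigr)x,y\Bigr\rangle
$$
up to a constant, first for $\re s=1/2$ and then for all $s$. Setting
$s=1$ shows that the constant is $1$. So $\Omega_\pi$ acts on
$\mathcal M(\pi)$ as the sum of the operators $\Omega_{\pi^{[i]}}$. If
every $m_i<n$, induction shows that its kernel there is
$\bigotimes_iS^{\mu_i}=\mathcal M(\tau)$, and $E=\tau$.

Otherwise $m_1=n$, and $\pi$ is a twist of an Iwahori-spherical
representation by a unitary character. Such a twist does not affect
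\eqref{eq:goal}, so we may take $(J,\vartheta)=(I,1)$.

\smallskip
\noindent\textbf{The Iwahori-spherical case.}
Now $\tau=\tau_\mu$, and $E\simeq\tau_\gamma$ with
$\gamma\trianglelefteq\mu$ by \eqref{eq:kostka}. Embed
$\Ind_{Q\cap K}^K(\tau_1\otimes\tau_2)$ in the functions on the flag
variety of $\GL_n(\mathfrak f)$. Write $w_0=ww_M$, where $w_M$ is the
longest element for $M$. Up to a left translation,
$\mathscr M(\infty)$ is the Hecke operator $q^{-n_1n_2}T_w$ on this
space. Since $T_{w_0}^2$ is central,
$$
T_w^*T_w=T_{w_0}^2T_{w_M}^{-2}.
$$
The element $T_{w_M}^2$ acts on our induced subspace by one scalar. The
element $T_{w_0}^2$ acts on $S^\gamma$ by
$$
q^{\binom n2+\operatorname{ct}(\gamma)},\qquad
\operatorname{ct}(\gamma)=\sum_{(i,j)\in\gamma}(j-i)
$$
\cite[Theorem~9.2.2]{gp}. By \eqref{eq:kernel}, $\mathscr M(\infty)$
scales norms on $E$ and on $\tau$ by the same factor, so
$\operatorname{ct}(\gamma)=\operatorname{ct}(\mu)$. Moving a box to a
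higher row strictly increases $\operatorname{ct}$, and therefore
$\gamma=\mu$. Multiplicity one gives $E=\tau$.\hfill$\Box$

\begin{remark}[Special Cases]
For unramified tempered $\pi$, one has $a=0$ and $\pi(0)$ is the
spherical line. For supercuspidal $\pi$, Theorem~\ref{thm:test} recovers
the test vector property of \cite{km}, now for the whole $K$-type. For
$n=2$, the space $\pi(k)$ consists of the vectors fixed by all
$K$-conjugates of $N(\varpi^k\mathcal O)$.

For a check on Proposition~\ref{prop:split}, let $n=2$ and
$\pi=\chi_1\times\chi_2$ be tempered and unramified, with
$\alpha=(\chi_1/\chi_2)(\varpi)$. On the Steinberg $K$-type, $R(z)$ is a
unit times $(q^{-1}-\alpha q^{-z})/(1-\alpha q^{-1-z})$, so
$$
\Omega_\pi=\frac{1-q^{-2}}{|1-\alpha q^{-1}|^2}\,\log q .
$$
The same value follows from the coefficient of $X^{-1}$ in $Z(s,W,W)$
and Lemma~\ref{lem:A}.
\end{remark}

\end{document}
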